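\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\IOE}{\mathrm{IOE}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\eps}{\varepsilon}

\title{The Gamma Theorem Is Not Uniform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\D(p)$ be the set of infinite binary sequences whose agreement with each computable sequence has lower density at most $p$. Behind Monin's answer to the Gamma question lies the fact that the problems $\D(p)$, for $0<p<1/2$, and the infinitely-often-equal problems $\IOE(2^{a^n})$, for $a>1$, are all Muchnik equivalent. Monin and Nies left open whether the equivalences can be made uniform. We show that none of them can: these problems form a chain in which no two have the same Medvedev degree. Using list decoding, we attach to each problem a real number that determines its place in the chain. Apart from one borderline case, these numbers also give the exact number of Turing functionals needed to pass from one problem to another. The lower bounds are proved by forcing with computable trees.
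\end{abstract}

\section{Introduction}

Suppose we are given an infinite binary sequence that no computable sequence approximates well. Can we compute from it a sequence that is even harder to approximate? If so, can a single algorithm do this for every such sequence? The first of these questions is essentially the Gamma question. This paper is about the second.

\begin{definition}[Brendle--Nies \cite{BN}]
For $p\in[0,1]$, let $\D(p)$ be the set of sequences $y$ such that for every computable sequence $x$,
\[
\liminf_{N\to\infty}\frac{|\{i<N \mid x(i)=y(i)\}|}{N}\le p .
\]
\end{definition}

The value $\Gamma(A)$ of an oracle $A$ is the infimum of those $p$ for which $A$ computes a member of $\D(p)$. The values $0$, $1/2$ and $1$ occur, and no value between $1/2$ and $1$ does \cite{ACDJL,HJMS}. Andrews, Cai, Diamondstone, Jockusch and Lempp \cite{ACDJL} asked whether $\Gamma(A)$ can lie strictly between $0$ and $1/2$. Monin \cite{Monin} showed that it cannot, by comparing $\D(p)$ with a problem about exact guesses.

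\begin{definition}
$\IOE(h)$ is the set of functions that agree infinitely often with each computable function $f<h$. For a computable real $a>1$, let $\E(a)=\IOE(2^{\lfloor a^n\rfloor})$.\footnote{The function $n\mapsto\lfloor a^n\rfloor$ is computable, since either $a$ is algebraic or no $a^n$ with $n\ge1$ is an integer.}
\end{definition}

Recall that $\QQ$ is \emph{Muchnik reducible} to $\PP$ if every member of $\PP$ computes a member of $\QQ$. It is \emph{Medvedev reducible} to $\PP$ if one Turing functional does this for all members of $\PP$.

\begin{theorem}[Monin \cite{Monin}, Monin--Nies \cite{MN}]\label{thm:monin}
The problems $\D(p)$ for $0<p<1/2$ and $\E(a)$ for $a>1$ are all Muchnik equivalent.
\end{theorem}

Greenberg, Kuyper and Turetsky \cite{GKT} give another treatment of this theorem. For the dual problems, Monin and Nies obtain Medvedev equivalences. For Theorem~\ref{thm:monin} itself they do not, because their proof produces finitely many candidates without telling which one works. This already happens when they show that $\IOE(h)$ is Muchnik equivalent to $\IOE(n\mapsto h(2n))$, and hence $\E(a)$ to $\E(b)$. After \cite[Lemma 3.1]{MN} they leave the following question open.

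\begin{question}\label{q}
Do these equivalences also hold for Medvedev reducibility?
\end{question}

The answer is no, and it is no for every pair of problems in Theorem~\ref{thm:monin}.

\begin{theorem}\label{thm:chain}
The problems $\D(p)$ for $0\le p<1/2$ and $\E(a)$ for computable $a>1$ are linearly ordered by Medvedev reducibility, and no two of them are Medvedev equivalent.
\end{theorem}

The situation resembles that of the $k$-valued diagonally non-computable functions, which by Jockusch \cite{Jockusch} give a single Muchnik degree and infinitely many Medvedev degrees. Here the chain has continuum many members.

We will also measure how much non-uniformity is needed. Write $\PP\to_k\QQ$ if there are Turing functionals $\Phi_1,\dots,\Phi_k$ such that for every $y\in\PP$, at least one $\Phi_l^y$ is total and belongs to $\QQ$. (Reductions by finitely many functionals are studied in general by Higuchi and Kihara \cite{HK}.) We omit the subscript when $k=1$, so $\PP\to\QQ$ says that $\QQ$ is Medvedev reducible to $\PP$. Theorem~\ref{thm:main} below decides these relations between our problems, with one borderline exception. For example, passing from $\D(1/6)$ to $\D(1/100)$ takes exactly four functionals. As another example, Monin and Nies \cite[Lemma 3.3]{MN} show that $\E(a)\to\D(1/a)$ for integers $a$. We will see that for $a\ge3$, $\E(a)\to\D(p)$ holds exactly when $p\ge1/(2a)$.

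In Section~\ref{sec:rate} we state the full result and define the invariant on which it depends. Section~\ref{sec:upper} constructs the reductions, and Section~\ref{sec:lower} shows that there are no others.

\section{Coding Theory and Rates of Guessing}\label{sec:rate}

The remainder of the paper is devoted to the following theorem.

\begin{theorem}\label{thm:main}
There is a strictly increasing function $\kappa\colon[0,1/2)\to[0,\infty)$, with $\kappa(0)=0$, such that for all $p,q\in[0,1/2)$, all computable $a,b>1$ and all $k\ge1$:
\begin{enumerate}[(i)]
\item $\E(a)\to_k\E(b)$ if and only if $b\le a^k$.
\item $\D(q)\to_k\E(b)$ if and only if $\kappa(q)<k/\ln b$.
\item $\E(a)\to_k\D(p)$ if and only if $1/\ln a\le k\,\kappa(p)$.
\item $\D(q)\to_k\D(p)$ holds if $\kappa(q)<k\,\kappa(p)$, and fails if $\kappa(q)>k\,\kappa(p)$.
\end{enumerate}
Moreover $\kappa(p)=1/\ln\frac1{2p}$ for $0<p\le1/6$, and $\kappa(p)=\Theta((1-2p)^{-2})$ as $p\to1/2$.
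\end{theorem}

Theorem~\ref{thm:chain} follows by taking $k=1$ and noting that $\D(p)\subseteq\D(q)$ for $p<q$.

From now on sequences and strings have entries in $\{-1,1\}$. The \emph{correlation} of $x$ and $y$ at length $N$ is
\[
C_N(x,y)=\frac1N\sum_{i<N}x(i)y(i).
\]
Replacing $x$ by $-x$, we see that $y\in\D(p)$ if and only if $\limsup_N C_N(x,y)\ge1-2p$ for all computable $x$.

We may assume that members of $\IOE(h)$ are bounded by $h$, since values that are too large can be replaced by $0$. So we can regard $\E(a)$ as a set of sequences too. Cut each sequence $y$ into consecutive \emph{$a$-blocks} $y[0],y[1],\dots$, where $y[n]$ has length $\lfloor a^n\rfloor$. Then $y\in\E(a)$ if and only if for every computable $x$ we have $y[n]=x[n]$ infinitely often.

We first describe the idea of the proof. A member of $\E(a)$ makes about $\ln N/\ln a$ guesses in its first $N$ bits. A reduction cannot tell the correct guesses from the wrong ones, so it has to pass on almost all of them. It cannot postpone them for long either, since a short guess says little about a long block. We therefore expect a uniform reduction only when the output has room for guesses at least at the rate at which the input makes them.

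To apply this to $\D(p)$ we need to know how many guesses one sequence $y$ can make when a guess only has to reach correlation $c=1-2p$. This is a question about list decoding. If $x_1,x_2,\dots$ are random and $y$ copies $x_j$ between positions $t_{j-1}$ and $t_j=t_{j-1}/(1-c)$, then $y$ has correlation about $c$ with $x_j$ at length $t_j$. When $c$ is small it is better to serve many sequences at once by a majority vote. The next definition allows all such strategies. Throughout, $\xi=(\xi_1,\dots,\xi_m)$ denotes a tuple of independent uniformly random signs.

\begin{definition}
Let $0<c\le1$. A list of \emph{deadlines} $0<t_1\le\dots\le t_m$ is \emph{$c$-feasible} if there is a measurable $f\colon(0,\infty)\times\{-1,1\}^m\to[-1,1]$ such that
\[
\frac1{t_j}\int_0^{t_j}\Ex[f(t,\xi)\,\xi_j]\,dt\ge c\qquad\text{for all } j\le m.
\]
For $R\ge1$, let $m_c(R)$ be the greatest length of a $c$-feasible list contained in $[1,R]$.
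\end{definition}

Feasibility is preserved by scaling the deadlines. It is also preserved by passing to a sublist, as we may average $f$ over the omitted coordinates. For weights $w\in[0,\infty)^m$ put $\|w\|=\sum_jw_j$ and $g_l(w)=\Ex|\sum_{j\ge l}w_j\xi_j|$, and let $t_0=0$. Multiplying the $j$-th condition by $w_jt_j$ and summing, we find that every $c$-feasible list satisfies
\begin{equation}\label{eq:dual}
c\sum_jw_jt_j\le\sum_l(t_l-t_{l-1})\,g_l(w).
\end{equation}

\begin{lemma}\label{lem:K}
Let $0<c\le1$.
\begin{enumerate}[(a)]
\item $1\le m_c(R)\le R/c^2$, and $K(c)=\lim_{R\to\infty}m_c(R)/\ln R$ exists and is equal to $\inf_{R>1}m_c(R)/\ln R$.
\item For each $R$ there is a rational $c_1\in(0,c)$ with $m_{c_1}(R)=m_c(R)$.
\item $K$ is strictly decreasing and $K(1)=0$.
\item $K(c)=1/\ln\frac1{1-c}$ for $2/3\le c<1$, and $K(c)=\Theta(c^{-2})$ as $c\to0$.
\end{enumerate}
\end{lemma}

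\begin{proof}
(a) A single deadline is feasible. Given a feasible list in $[1,R]$, put $a_j(t)=\Ex[f(t,\xi)\xi_j]$. Bessel's inequality gives $\sum_ja_j(t)^2\le1$, and Cauchy--Schwarz gives $c^2\le\int_0^Ra_j(t)^2dt$. Hence $mc^2\le R$. Splitting a list at $R$ and rescaling shows that $m_c(RR')\le m_c(R)+m_c(R')$. As $m_c$ is non-decreasing, the rest is Fekete's lemma.

(b) We may average $f$ over each interval $(t_{l-1},t_l]$. For fixed $m$, the pair consisting of the list and $f$ then ranges over a compact set, and feasibility is a closed condition on this pair and $c$. So if $m_{c_1}(R)>m_c(R)$ for all $c_1<c$, there would be a $c$-feasible list of length $m_c(R)+1$ in $[1,R]$.

(c) For $c<1$, the deadlines $t_j=(1-c)^{1-j}$ are feasible, with $f=\xi_j$ on $(t_{j-1},t_j]$. Thus
\begin{equation}\label{eq:seq}
K(c)\ge1/\ln\tfrac1{1-c}>0 .
\end{equation}
For two deadlines, \eqref{eq:dual} with $w=(1,1)$ gives
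\begin{equation}\label{eq:two}
c(t_1+t_2)\le t_2 .
\end{equation}
This is impossible when $c=1$, so $K(1)=0$. Now let $c<c'<1$ and choose $\alpha\in(0,1)$ with $\int_0^1|\alpha v^{\alpha-1}-1|\,dv\le c'-c$. If $f$ shows that $(t_j)$ is $c'$-feasible, then $f(t^{1/\alpha},\xi)$ shows that $(t_j^\alpha)$ is $c$-feasible, because
\[
t_j^{-\alpha}\int_0^{t_j^\alpha}a_j(t^{1/\alpha})\,dt=\int_0^1a_j(t_jv)\,\alpha v^{\alpha-1}dv\ge\int_0^1a_j(t_jv)\,dv-(c'-c)\ge c .
\]
Hence $m_c(R^\alpha)\ge m_{c'}(R)$, and $K(c)\ge K(c')/\alpha>K(c')$.

(d) Let $2/3\le c<1$ and take a feasible list in $[1,R]$ of length $m=m_c(R)\ge2$. By \eqref{eq:two}, consecutive deadlines have ratio at least $2$. So the weights $w_j=1/t_j$ satisfy $w_l\ge\sum_{j>l}w_j$, which implies $g_l(w)=w_l$. By \eqref{eq:dual} and the inequality of arithmetic and geometric means,
\[
cm\le m-\sum_{l=2}^m\frac{t_{l-1}}{t_l}\le m-(m-1)R^{-1/(m-1)} .
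\]
As $R\to\infty$ we have $m\to\infty$, and we obtain the reverse of the first inequality in \eqref{eq:seq}.

For all $c$ we have $K(c)\le m_c(e)\le e/c^2$. For small $c$, let $r=\lfloor1/(12c^2)\rfloor$ and place $r$ deadlines at each of $1,2,4,\dots$. On $(2^{i-1},2^i]$ let $f$ be the sign of the sum of the $r$ coordinates with deadline $2^i$, and let $f=0$ on $(0,1/2]$. Comparing second and fourth moments gives $\Ex|\xi_1+\dots+\xi_r|\ge\sqrt{r/3}$. So every deadline receives an average of at least $1/(2\sqrt{3r})\ge c$, and $K(c)\ge r/\ln2$.
\end{proof}

We define $\kappa(p)=K(1-2p)$. By Lemma~\ref{lem:K}, it remains to prove items (i)--(iv) of Theorem~\ref{thm:main}.

\section{Uniform reductions exist up to the threshold}\label{sec:upper}

We begin by extracting exact guesses from a member of $\D(p)$. Encoding longer and longer initial segments, block by block, with a list decodable code is a technique of Bienvenu, Day and H\"olzl \cite{BDH}. Monin \cite{Monin} applied list decoding to the Gamma question, using the existence theorem of Elias \cite{Elias}. Those arguments only need lists of bounded size. We need the optimal number of list entries, so our code must behave well across several consecutive blocks.

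\begin{proposition}\label{prop:decode}
If $\kappa(p)<1/\ln a$, then $\D(p)\to\E(a)$.
\end{proposition}

\begin{proof}
Let $c=1-2p$. Choose an integer $R\ge2$ such that $m=m_c(R)$ satisfies $a^m<R$. Take $c_1$ from Lemma~\ref{lem:K}(b), a rational $\delta>0$ with $c_2=c_1+2\delta<c$, and an integer $\Delta\ge1$ with $R^{-\Delta}\le\delta$. Put $r=m+1$ and $\gamma=\delta/(r2^r)$. For a sequence $u$, let $u^{(d)}$ be the concatenation of the $a$-blocks $u[n]$ with $n<m(d+1)$. Its length is $O(a^{md})=o(R^d)$.

A \emph{code} $\chi$ assigns a sign $\chi(i,v)$ to every position $i\in[R^d,R^{d+1})$ and every possible value $v$ of $u^{(d+\Delta)}$, for all $d$. It encodes $u$ as the sequence $\hat u$ with $\hat u(0)=1$ and
\[
\hat u(i)=\chi(i,u^{(d+\Delta)})\qquad\text{for } R^d\le i<R^{d+1}.
\]
For $d\ge\Delta$, call $\chi$ \emph{irregular at $d$} if there are $u_1,\dots,u_r$ with $u_1^{(d)},\dots,u_r^{(d)}$ distinct, an interval $I\subseteq[R^{d-\Delta},R^{d+1})$, and a tuple $\mathbf s\in\{-1,1\}^r$, such that the number of $i\in I$ with $(\hat u_1(i),\dots,\hat u_r(i))=\mathbf s$ differs from $2^{-r}|I|$ by more than $\gamma R^d$.

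Choose $\chi$ uniformly at random. For $i\ge R^{d-\Delta}$, the string used to define $\hat u_j(i)$ extends $u_j^{(d)}$. So for fixed $u_1,\dots,u_r$ as above, all these signs are independent. By Hoeffding's inequality, a given choice of $u_1,\dots,u_r,I,\mathbf s$ witnesses irregularity with probability at most $2\exp(-2\gamma^2R^{d-1})$. Only the strings $u_j^{(d+\Delta)}$ matter, so there are $2^{o(R^d)}$ choices. Hence there is $d_0\ge\max(\Delta,2)$ such that for all $d\ge d_0$, irregularity at $d$ has probability at most $2^{-d}$.

These events are uniformly computable clopen sets. Their union over $d\ge d_0$ is therefore an open set of measure less than $1$, whose conditional measure on cylinders is computable. Choosing the values of $\chi$ one at a time so that the conditional measure stays below $1$, we obtain a computable code that is irregular at no $d\ge d_0$.

Given $y$ and $d\ge d_0$, we can compute the list
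\[
\Lambda_d(y)=\{u^{(d)}\mid C_N(\hat u,y)\ge c_2\text{ for some }N\in[R^d,R^{d+1}]\}.
\]
We claim that it has at most $m$ entries. Suppose that $u_1,\dots,u_r$ give distinct entries, at lengths $N_1\le\dots\le N_r$. Put $n=R^d$, $N_0=R^{d-\Delta}$ and $I_l=[N_{l-1},N_l)$. Let $f_l(\mathbf s)$ be the average of $y(i)$ over those $i\in I_l$ with $(\hat u_1(i),\dots,\hat u_r(i))=\mathbf s$, or $0$ if there are none. Since $\chi$ is not irregular at $d$,
\[
\Bigl|\sum_{i\in I_l}\hat u_j(i)y(i)-|I_l|\,\Ex[f_l(\xi)\xi_j]\Bigr|\le2^r\gamma n=\frac{\delta n}{r}.
\]
Sum this over $l\le j$. The positions below $N_0$ contribute at most $\delta n$ to $N_jC_{N_j}(\hat u_j,y)$, so
\[
\sum_{l\le j}|I_l|\,\Ex[f_l(\xi)\xi_j]\ge c_2N_j-2\delta n\ge c_1N_j .
\]
Let $f(t,\cdot)=f_l$ when $N_{l-1}<nt\le N_l$, and $f=0$ elsewhere. This shows that the $m+1$ deadlines $N_j/n\in[1,R]$ are $c_1$-feasible, contrary to the choice of $c_1$.

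The reduction is now easy to describe. Number the entries of $\Lambda_d(y)$ from $0$. For $j<m$, copy block $md+j$ of the output from block $md+j$ of the $j$-th entry, if there is one. Fill all other blocks with $1$'s. If $y\in\D(p)$ and $u$ is computable, then $\hat u$ is computable, so $u^{(d)}\in\Lambda_d(y)$ for infinitely many $d$. For each such $d$, the output agrees with $u$ on one of the blocks $md,\dots,md+m-1$.
\end{proof}

For the opposite direction we must build a sequence that correlates with many given sequences. The definition of $K$ only says how to do this when they are random. We will show that every large family contains sequences that are no harder to serve than random ones. The use of Ramsey's theorem for this purpose is familiar from the theory of zero-rate list decoding; see Blinovsky \cite{Blinovsky} and Alon, Bukh and Polyanskiy \cite{ABP}.

\begin{lemma}\label{lem:bias}
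If $\zeta_1,\dots,\zeta_m$ are independent signs with a common mean $\mu$, then for all $w\in[0,\infty)^m$ we have $\Ex|\sum_jw_j\zeta_j|\ge\Ex|\sum_jw_j\xi_j|$.
\end{lemma}

\begin{proof}
By symmetry assume $\mu\ge0$. Put each $j$ into a set $A$ independently with probability $\mu$. Let $\zeta_j=1$ for $j\in A$ and $\zeta_j=\xi_j$ otherwise. Given $A$, the function $t\mapsto\Ex|t+\sum_{j\notin A}w_j\xi_j|$ is even and convex, so it is non-decreasing in $|t|$. Now use $|\sum_{j\in A}w_j\xi_j|\le\sum_{j\in A}w_j$.
\end{proof}

\begin{lemma}\label{lem:select}
For all $m\ge1$ and $\delta>0$ there is $B$ with the following property. Given a list of $B$ sequences and at most $m$ non-empty finite sets of positions, one can choose $m$ entries $x_1,\dots,x_m$ of the list such that for each of the given sets $I$ and all $w\in[0,\infty)^m$,
\[
\frac1{|I|}\sum_{i\in I}\Bigl|\sum_jw_jx_j(i)\Bigr|\ge\Ex\Bigl|\sum_jw_j\xi_j\Bigr|-\delta\|w\| .
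\]
\end{lemma}

\begin{proof}
Choose an integer $Q\ge2$ and $\eta>0$ with $\sqrt{4/Q+2\eta}+\eta\le\delta$. Regard the sequences as random variables on each set $I$, with the uniform measure. Apply Ramsey's theorem to pairs and then to $m$-tuples. If $B$ is large in terms of $m$, $Q$ and $\eta$, we obtain a sublist $v_1,\dots,v_{mQ}$ such that for each $I$:
\begin{enumerate}[(a)]
\item the averages of $v_\alpha v_\beta$ over $I$, for $\alpha\ne\beta$, lie in an interval $[\rho,\rho+\eta]$;
\item the joint distributions of any two increasing $m$-tuples are within $\eta$ in total variation.
\end{enumerate}
We show that $v_1,\dots,v_m$ are as required. Fix $I$ and $w$. Split the sublist into $m$ consecutive groups of size $Q$, and let $\mu_j(i)$ be the mean of the $j$-th group at position $i$. By (a), the average of $(\mu_j-\mu_1)^2$ over $I$ is at most $4/Q+2\eta$.

Choose an index $\alpha_j$ uniformly from the $j$-th group, independently for each $j$. For fixed $i$, the signs $v_{\alpha_j}(i)$ are independent with means $\mu_j(i)$. They can be coupled with independent signs $\zeta_j$ of mean $\mu_1(i)$ so that $\Ex|v_{\alpha_j}(i)-\zeta_j|=|\mu_j(i)-\mu_1(i)|$. Apply Lemma~\ref{lem:bias} and average over $i$, using Cauchy--Schwarz. This gives
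\[
\Ex\,\frac1{|I|}\sum_{i\in I}\Bigl|\sum_jw_jv_{\alpha_j}(i)\Bigr|\ge\Ex\Bigl|\sum_jw_j\xi_j\Bigr|-\sqrt{4/Q+2\eta}\,\|w\| .
\]
By (b), replacing $(\alpha_1,\dots,\alpha_m)$ by $(1,\dots,m)$ changes the left side by at most $\eta\|w\|$.
\end{proof}

\begin{lemma}\label{lem:window}
Let $0<c\le1$ and $\eps>0$, let $R\ge2$ be an integer, and put $m=m_c(R)$. There are $B$ and $n_0\ge1$ such that for every $n\ge n_0$ and every list of $B$ sequences, there are a string $\tau$ of length $Rn$ and $m$ entries $x$ of the list, each of which has $C_N(x,\tau)\ge c-\eps$ for some $N\in[n,Rn]$.
\end{lemma}

\begin{proof}
Fix a $c$-feasible list $t_1\le\dots\le t_m$ in $[1,R]$. Let $\delta=\eps/(2R)$, and take $B$ from Lemma~\ref{lem:select}. Put $N_j=\lceil nt_j\rceil$, $N_0=0$ and $I_l=[N_{l-1},N_l)$, and select $x_1,\dots,x_m$ for those $I_l$ that are non-empty. Note that $|I_l|$ is within $1$ of $n(t_l-t_{l-1})$, and that $g_l(w)\le\|w\|$. For all weights $w$, inequality \eqref{eq:dual} now gives
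\begin{align*}
\max_{y\in[-1,1]^{Rn}}\sum_jw_j\sum_{i<N_j}x_j(i)y(i)
&=\sum_l\sum_{i\in I_l}\Bigl|\sum_{j\ge l}w_jx_j(i)\Bigr|
\ge\sum_l|I_l|\bigl(g_l(w)-\delta\|w\|\bigr)\\
&\ge cn\sum_jw_jt_j-(m+\delta Rn)\|w\|\\
&\ge\sum_jw_j\,(cN_j-m-1-\delta Rn).
\end{align*}
By the minimax theorem, a single $y\in[-1,1]^{Rn}$ satisfies $\sum_{i<N_j}x_j(i)y(i)\ge cN_j-m-1-\delta Rn$ for all $j$. The points of the cube with the same $m$ sums as $y$ form a polytope. At a vertex of this polytope, at most $m$ coordinates differ from $\pm1$. Round them to the nearest sign to obtain $\tau$. Then $C_{N_j}(x_j,\tau)\ge c-\eps/2-(2m+1)/n$, which is at least $c-\eps$ for large $n$.
\end{proof}

The next definition lets us treat our two kinds of problem together. A \emph{score} is a computable function $S$ from pairs of non-empty strings of equal length to the rationals in $[-1,1]$. Write $S_N(x,y)=S(x\uh N,y\uh N)$, and let
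\[
\PP(S,c)=\{y\mid\textstyle\limsup_NS_N(x,y)\ge c\text{ for all computable }x\}.
\]
Thus $\D(p)=\PP(C,1-2p)$. Also $\E(a)=\PP(A^a,1)$, where $A^a_N(x,y)$ is $1$ if $x$ and $y$ agree on the $a$-block ending at length $N$, and is $0$ if they do not or if there is no such block.

\begin{definition}
A score $S$ has \emph{rate $\theta$ at level $r$} if the following holds for all sufficiently large integers $L$. For every non-empty string $\sigma$ and every list of at most $\theta\ln L$ sequences, there is $\tau\succeq\sigma$ of length $L|\sigma|$ such that each $x$ on the list has $S_N(x,\tau)\ge r$ for some $N$ with $|\sigma|<N\le|\tau|$.

We say that $(S,c)$ \emph{outpaces} $\theta_0$ if for every $\eps>0$, $S$ has some rate $\theta>\theta_0$ at level $c-\eps$.
\end{definition}

\begin{proposition}\label{prop:pace}
The pair $(A^a,1)$ outpaces every $\theta_0<1/\ln a$. The pair $(C,1-2p)$ outpaces every $\theta_0\le\kappa(p)$.
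\end{proposition}

\begin{proof}
Between lengths $|\sigma|$ and $L|\sigma|$ there are $\ln L/\ln a-O(1)$ whole $a$-blocks, uniformly in $\sigma$. Copying one sequence on each block proves the first claim.

For the second, let $c=1-2p$, let $0<\eps<c$, and put $c'=c-\eps/3$. By Lemma~\ref{lem:K}(c) we can choose $K(c)<\theta<\theta'<K(c')$. Fix an integer $J\ge6/\eps$, and an integer $R\ge2$ so large that $m=m_{c'}(R)\ge\theta'\ln(JR)$. Take $B$ and $n_0$ from Lemma~\ref{lem:window} for $c'$, $\eps/3$ and $R$.

Given $\sigma$ and at most $\theta\ln L$ sequences, first pad $\sigma$ to length $n_0|\sigma|$. Suppose that the current string has length $T$ and that at least $B$ sequences remain. Apply Lemma~\ref{lem:window} to $B$ of them with $n=JT$, and overwrite the first $T$ bits of the resulting string with the current string. This changes correlations at lengths $N\ge JT$ by at most $2/J\le\eps/3$. So $m$ more sequences reach correlation $c-\eps$, and we remove them from the list. The length has been multiplied by $JR$.

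Once fewer than $B$ sequences remain, deal with each in turn by copying it from the current length $T$ up to length $JT$. This gives correlation at least $1-2/J\ge c-\eps$. The final length is at most
\[
n_0J^B(JR)^{(\theta\ln L)/m}|\sigma|\le n_0J^BL^{\theta/\theta'}|\sigma| .
\]
For large $L$ this is at most $L|\sigma|$, and we pad to that length.
\end{proof}

\begin{proposition}\label{prop:write}
If $(S,c)$ outpaces $1/\ln a$, then $\E(a)\to\PP(S,c)$.
\end{proposition}

\begin{proof}
Let $y\in\E(a)$. We read $y[n]$ as a guess at an initial segment. If $x$ is computable, then so is the sequence whose $n$-th block is $x\uh\lfloor a^n\rfloor$. Hence $y[n]\prec x$ for infinitely many $n$.

Let $T_d=\lfloor a^{d^2}\rfloor$, which is strictly increasing from some point on. Begin the output $z$ with $1$'s up to that point. After that, given $z\uh T_{d-1}$, let $z\uh T_d$ be the lexicographically first extension that maximizes
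\[
\min_{d^2\le n<(d+1)^2}\ \max_{T_{d-1}<N\le T_d}S_N(y[n],z).
\]
All the guesses here have length at least $T_d$, so this defines a Turing functional. There are $2d+1$ guesses, and $\ln\lfloor T_d/T_{d-1}\rfloor=2d\ln a+O(1)$. Since $(S,c)$ outpaces $1/\ln a$, for each $\eps>0$ the maximum is at least $c-\eps$ for all large $d$. So $\limsup_NS_N(x,z)\ge c$ for every computable $x$.
\end{proof}

\section{Between Medvedev and Muchnik reducibility}\label{sec:lower}

We now show that the reductions of the previous section cannot be improved. All the negative statements of Theorem~\ref{thm:main} will follow from one result.

\begin{theorem}\label{thm:lower}
If $(S,c)$ outpaces $k/\ln b$, then $\PP(S,c)\not\to_k\E(b)$.
\end{theorem}

Fix Turing functionals $\Phi_1,\dots,\Phi_k$, and cut their outputs into $b$-blocks, of lengths $\ell_i=\lfloor b^i\rfloor$. A \emph{pattern} is a $k$-tuple of sequences, and a \emph{slot} is a pair $(l,i)$ with $1\le l\le k$ and $i\in\mathbb N$. Two patterns \emph{meet} at $(l,i)$ if their $l$-th components have the same $i$-th block. Write $\Phi^y=(\Phi_1^y,\dots,\Phi_k^y)$. We will build a computable pattern $u$ and a computable tree whose paths $y$ are such that $\Phi^y$ meets $u$ only finitely often. The tree will be wide enough to have a path in $\PP(S,c)$.

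First we force totality. Starting from any non-empty string, consider each $\Phi_l$ in turn. If the current string has an extension above which $\Phi_l$ is nowhere total, pass to that extension and replace $\Phi_l$ by a constant total functional. Call the resulting string $\sigma_0$. The $y$ that we construct will extend $\sigma_0$, so the discarded functionals will be partial on it.

Every $\tau\succeq\sigma_0$ now has extensions on which all $k$ functionals give arbitrarily long outputs. Hence we can compute, uniformly in $\tau$, a sequence $\tau^*\succ\tau$ such that the pattern $z^\tau=\Phi^{\tau^*}$ is total. For $\sigma\succeq\sigma_0$, let $W(\sigma)$ be the set of extensions of $\sigma$ of length $|\sigma|2^{|\sigma|}$. For $\tau\in W(\sigma)$, put
\[
S_\sigma(x,\tau)=\max_{|\sigma|<N\le|\tau|}S_N(x,\tau).
\]

The difficulty is that the use of the functionals is unrestricted, so a choice made high in the tree can affect many early slots. The following notion describes when this obstructs the construction.

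\begin{quote}
A pattern $u$ is \emph{$(\sigma,n,\eps)$-bad} if there is a sequence $x$ such that for every $\tau\in W(\sigma)$ with $S_\sigma(x,\tau)\ge c-\eps$, the pattern $z^\tau$ meets $u$ at some slot $(l,i)$ with $i\ge n$.
\end{quote}

If many patterns were bad, we could take a large number of unrelated ones and serve all their witnesses $x$ with a single $\tau$. Then $z^\tau$ would have to meet all of these patterns, and it does not have enough slots to do so. We make this precise using the uniform measure on patterns.

\begin{lemma}\label{lem:bad}
Let $\eps>0$. For all sufficiently large $n$ and all $\sigma\succeq\sigma_0$ with $|\sigma|\ge n$, the set of $(\sigma,n,\eps)$-bad patterns has measure at most $1/n$.
\end{lemma}

\begin{proof}
Fix a rate $\theta>k/\ln b$ of $S$ at level $c-\eps$. Let $\lambda=|\sigma|$, $M=\lambda2^\lambda$ and $H=\lfloor\theta\lambda\ln2\rfloor$, and let $n_1$ be least with $\ell_{n_1}\ge2M$. All asymptotics below are as $n\to\infty$, uniformly in $\lambda\ge n$. We have $n_1\sim\lambda\ln2/\ln b$, so
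\begin{equation}\label{eq:excess}
\frac{H}{kn_1}\to\frac{\theta\ln b}{k}>1 .
\end{equation}

Suppose that the bad patterns have measure greater than $1/n$. (They form a Borel set, since only $x\uh M$ matters.) Draw $u_1,\dots,u_H$ independently from the uniform measure conditioned on being bad. The probability that $u_j$ lies in a given set is then at most $n$ times the measure of that set.

Let $x_j$ witness that $u_j$ is bad. By the definition of rate, with $L=2^\lambda$, there is $\tau\in W(\sigma)$ with $S_\sigma(x_j,\tau)\ge c-\eps$ for all $j$. So $z^\tau$ meets every $u_j$ at some slot $(l,i)$ with $i\ge n$. It follows that
\begin{equation}\label{eq:count}
H\le X+\sum_{l\le k}\ \sum_{n\le i<n_1}Y_{l,i}.
\end{equation}
Here $X$ is the number of $j$ such that $u_j$ meets some $z^{\tau'}$, with $\tau'\in W(\sigma)$, at a slot $(l,i)$ with $i\ge n_1$. The variable $Y_{l,i}$ is the largest number of the $u_j$ that share one block at slot $(l,i)$.

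There are at most $2^M$ strings $\tau'$, and $\ell_i$ is strictly increasing for large $i$. Hence
\[
\Ex X\le Hn2^Mk\sum_{i\ge n_1}2^{-\ell_i}\le2Hnk2^{-M}=o(H).
\]
Two different $u_j$ meet at $(l,i)$ with probability at most $n2^{-\ell_i}$. Counting ordered pairs that meet there gives $\Ex(Y_{l,i}-1)^2\le H^2n2^{-\ell_i}$, and so $\Ex Y_{l,i}\le1+H\sqrt n\,2^{-\ell_i/2}$. Taking expectations in \eqref{eq:count}, we obtain
\[
H\le o(H)+kn_1+kH\sqrt n\sum_{i\ge n}2^{-\ell_i/2}=kn_1+o(H).
\]
For large $n$ this contradicts \eqref{eq:excess}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
At stage $s$ we will have a number $n_s$ and a non-empty set $T_s$ of fewer than $n_s$ extensions of $\sigma_0$, all of the same length, which is at least $n_s$. The pattern $u$ will be defined on the slots $(l,i)$ with $i<n_s$. For each $\sigma\in T_s$, the output $\Phi^\sigma$ will be defined on the slots with $n_0\le i<n_s$ and will not meet $u$ at any of them.

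To begin, choose $n_0\ge2$ so that Lemma~\ref{lem:bad} holds for $\eps=1$ and all $n\ge n_0$. Let $T_0$ consist of one extension of $\sigma_0$ of length at least $n_0$, and fill the slots of $u$ below $n_0$ with $1$'s.

Given stage $s$, let $W=\bigcup_{\sigma\in T_s}W(\sigma)$ and $n_{s+1}=\max(n_s,|W|)+1$. Consider the finitely many ways $v$ of filling the slots with $n_s\le i<n_{s+1}$. Call $\tau\in W$ \emph{safe for $v$} if $z^\tau$ meets $v$ at none of these slots. The \emph{quality} of $v$ is
\[
\min_{\sigma\in T_s}\ \min_x\ \max\{S_\sigma(x,\tau)\mid\tau\in W(\sigma)\text{ is safe for }v\},
\]
where $\max\emptyset=-\infty$. Only a bounded initial segment of $x$ matters, so the quality is computable. Extend $u$ by the first $v$ of greatest quality, and call this quality $q_s$.

Suppose that Lemma~\ref{lem:bad} holds for $\eps$ and $n=n_s$. Since $|T_s|<n_s$, some pattern is not $(\sigma,n_s,\eps)$-bad for any $\sigma\in T_s$. Its restriction to the new slots has quality at least $c-\eps$. Therefore $q_s\ge c-1$ for all $s$, and $\liminf_sq_s\ge c$. In particular, every member of $T_s$ has a safe extension.

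For each safe $\tau$, put an initial segment of $\tau^*$ into $T_{s+1}$. Take these segments to have a common length, at least $|\tau|$ and at least $n_{s+1}$, and long enough that the outputs on them are defined on all slots with $i<n_{s+1}$. These outputs agree with the corresponding $z^\tau$, and $|T_{s+1}|\le|W|<n_{s+1}$. So the required properties hold at stage $s+1$. The construction is effective, so $u$ is computable. Note that it does not use the value of $c$, except in the choice of $n_0$.

Let $x_0,x_1,\dots$ list all computable sequences, each of them infinitely often. Let $y_0$ be the member of $T_0$. Given $y_s\in T_s$, choose a safe $\tau\in W(y_s)$ with $S_{y_s}(x_s,\tau)\ge q_s$, and let $y_{s+1}\in T_{s+1}$ extend $\tau$. The sequence $y=\bigcup_sy_s$ belongs to $\PP(S,c)$. On the other hand, $\Phi^y$ is total and meets $u$ at no slot with $i\ge n_0$. So the $l$-th component of $u$ witnesses that $\Phi_l^y\notin\E(b)$, for each $l$.
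\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) The positive direction is the splitting argument of \cite[Lemma 3.1]{MN}. Suppose $b\le a^k$. For $0\le l<k$, let the $n$-th block of the $l$-th output consist of the first $\lfloor b^n\rfloor$ bits of $y[kn+l]$. Suppose that for each $l$, some computable $u_l$ agrees with the $l$-th output on only finitely many blocks. Let $x[kn+l]$ be $u_l[n]$ padded with $1$'s. Then $x$ is computable and agrees with $y$ on only finitely many blocks, so $y\notin\E(a)$.

If instead $b>a^k$, then $(A^a,1)$ outpaces $k/\ln b$ by Proposition~\ref{prop:pace}, and Theorem~\ref{thm:lower} applies.

(ii) If $\kappa(q)<k/\ln b$, put $a=b^{1/k}$. Then $\D(q)\to\E(a)\to_k\E(b)$, by Proposition~\ref{prop:decode} and (i). If $\kappa(q)\ge k/\ln b$, then $(C,1-2q)$ outpaces $k/\ln b$ by Proposition~\ref{prop:pace}, and Theorem~\ref{thm:lower} applies.

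(iii) If $1/\ln a\le k\kappa(p)$, then $\E(a)\to_k\E(a^k)\to\D(p)$, by (i) and Propositions~\ref{prop:pace} and~\ref{prop:write}. Otherwise choose a rational $b>a^k$ with $\kappa(p)<1/\ln b$. Then $\D(p)\to\E(b)$, so $\E(a)\to_k\D(p)$ would contradict (i).

(iv) If $\kappa(q)<k\kappa(p)$, choose a rational $a>1$ with $\kappa(q)<1/\ln a<k\kappa(p)$. Then $\D(q)\to\E(a)\to_k\D(p)$, by (ii) and (iii). If $\kappa(q)>k\kappa(p)$, choose a rational $b>1$ with $\kappa(p)<1/\ln b<\kappa(q)/k$. Then $\D(p)\to\E(b)$, so $\D(q)\to_k\D(p)$ would contradict (ii).
\end{proof}

For $0<p<q<1/2$, the least number of functionals that pass from $\D(q)$ to $\D(p)$ is thus $\lceil\kappa(q)/\kappa(p)\rceil$, unless this ratio is an integer $k\ge2$. In that case the number is $k$ or $k+1$, and we have not determined which.

Finally, the obstruction is topological and does not depend on the functionals being computable. Let $p<q<1/2$. There are no maps $F$ and $G$ on sequences, with $F$ Baire measurable, such that for all $u$ and $y$,
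\[
\limsup_NC_N(G(u),y)\ge1-2q\quad\Longrightarrow\quad\limsup_NC_N(u,F(y))\ge1-2p .
\]
To see this, choose a rational $b$ with $\kappa(p)<1/\ln b<\kappa(q)$. Compose $F$ with the decoder from Proposition~\ref{prop:decode} for $p$ and $b$, which works for arbitrary $u$. The composite is continuous on a dense $G_\delta$ set. Relative to some oracle, its restriction to that set is a Turing functional $\Phi$ with exactly that domain. Run the construction of Theorem~\ref{thm:lower} relative to this oracle with $k=1$, and once $u$ is built take $x_s=G(\hat u)$ for all $s$. We obtain $y$ with $\limsup_NC_N(G(\hat u),y)\ge1-2q$ such that $\Phi^y$ is total and meets $u$ only finitely often, a contradiction. In particular, the equalities $\mathfrak d(p)=\mathfrak d(q)$ between cardinal characteristics, proved in \cite{MN} for $0<p<q<1/2$, are not witnessed by Borel Tukey equivalences.

\begin{thebibliography}{99}

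\bibitem{ABP} N. Alon, B. Bukh and Y. Polyanskiy. List-decodable zero-rate codes. \emph{IEEE Trans. Inform. Theory} 65 (2019), 1657--1667.

\bibitem{ACDJL} U. Andrews, M. Cai, D. Diamondstone, C. Jockusch and S. Lempp. Asymptotic density, computable traceability, and 1-randomness. \emph{Fund. Math.} 234 (2016), 41--53.

\bibitem{BDH} L. Bienvenu, A. R. Day and R. H\"olzl. From bi-immunity to absolute undecidability. \emph{J. Symbolic Logic} 78 (2013), 1218--1228.

\bibitem{Blinovsky} V. M. Blinovsky. Bounds for codes in the case of list decoding of finite volume. \emph{Problems Inform. Transmission} 22 (1986), 7--19.

\bibitem{BN} J. Brendle and A. Nies. Section 7 of \emph{Logic Blog 2015} (A. Nies, editor). arXiv:1602.04432.

\bibitem{Elias} P. Elias. Error-correcting codes for list decoding. \emph{IEEE Trans. Inform. Theory} 37 (1991), 5--12.

\bibitem{GKT} N. Greenberg, R. Kuyper and D. Turetsky. Cardinal invariants, non-lowness classes, and Weihrauch reducibility. \emph{Computability} 8 (2019), 305--346.

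\bibitem{HK} K. Higuchi and T. Kihara. Inside the Muchnik degrees I: Discontinuity, learnability and constructivism. \emph{Ann. Pure Appl. Logic} 165 (2014), 1058--1114.

\bibitem{HJMS} D. Hirschfeldt, C. Jockusch, T. McNicholl and P. Schupp. Asymptotic density and the coarse computability bound. \emph{Computability} 5 (2016), 13--27.

\bibitem{Jockusch} C. Jockusch. Degrees of functions with no fixed points. In \emph{Logic, Methodology and Philosophy of Science VIII}, North-Holland, 1989, 191--201.

\bibitem{Monin} B. Monin. An answer to the Gamma question. In \emph{Proceedings of LICS 2018}, 730--738.

\bibitem{MN} B. Monin and A. Nies. Muchnik degrees and cardinal characteristics. \emph{J. Symbolic Logic} 86 (2021), 471--498. arXiv:1712.00864.

\end{thebibliography}

\end{document}
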